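# String-net maps from non-separable Frobenius functors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fuchs, Schweigert and Yang showed that a rigid separable Frobenius functor between pivotal bicategories induces maps of string-net spaces compatible with mapping class groups and sewing. We remove separability for open surfaces and prove a converse. For arbitrary surfaces we replace it by a strictly weaker condition, which is necessary and sufficient for an extension generated by the open sector, and we show that this extension is unique. For fusion categories the condition says that the algebra $\mathrm{Hom}(1,F1)$ is semisimple. For a class containing all separable functors, we also give a criterion for the maps to be isomorphisms.

## 1. Introduction

### Known results

By [FSY1, Thm. 4.10], a rigid Frobenius functor $F:\mathcal B\to\mathcal B'$ induces maps of string-net spaces, compatible with mapping class groups and sewing, if it is *separable*. This means that its lax and oplax structures satisfy $\mu\circ\Delta=\mathrm{id}$. The strongest later results I know are these.

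- For the forgetful functor from the bicategory of $\Delta$-separable symmetric Frobenius algebras in a pivotal category, the maps are isomorphisms and form an equivalence of modular functors [FSY2].
- When the source is trivial, the maps are correlators. Open correlators are classified by symmetric Frobenius algebras ([W1, Thm. 8.3]; see [Y] for a non-finite setting). Open modular functors themselves are determined by discs [MW].
- For modular categories, open-closed correlators induced in a strong sense by their open part come from special symmetric Frobenius algebras [W2]. An earlier uniqueness theorem is in [FFRS].
- Open theories have initial open-closed extensions, which are only partially defined [BSZ].

In the non-semisimple case, [W1], [W2] and [Y] use a different variant of string-net spaces. We use those of [FSY1], with arbitrary source and target.

### Definitions

Let $k$ be a field. Let $\mathcal B,\mathcal B'$ be small $k$-linear strictly pivotal bicategories, written as if strict. Horizontal composition is juxtaposition in diagrammatic order. In formulas, a 1-morphism stands for its identity.

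A *Frobenius functor* $F$ has linear local functors, a lax structure $(\mu,\eta)$ and an oplax structure $(\Delta,\varepsilon)$, such that
$$\Delta_{x,yz}\circ\mu_{xy,z}=(Fx\,\mu_{y,z})\circ(\Delta_{x,y}\,Fz),\qquad \Delta_{xy,z}\circ\mu_{x,yz}=(\mu_{x,y}\,Fz)\circ(Fx\,\Delta_{y,z}).$$
It is *pivotal* if there are isomorphisms $d_x:F(x^\vee)\to(Fx)^\vee$, necessarily unique, with the following property. For both evaluations and both coevaluations of $x$, they turn $\varepsilon\circ F(\mathrm{ev})\circ\mu$ and $\Delta\circ F(\mathrm{coev})\circ\eta$ into those of $Fx$. "Rigid" in [FSY1] is the case $d=\mathrm{id}$. We write $A_a=F(1_a)$.

A *labelled surface* $\Sigma$ is a compact oriented surface with finitely many disjoint parametrized intervals and circles in its boundary. These are the *ports*, and each is incoming or outgoing. The components of the remaining *free* boundary are coloured by objects. Each port has one marked point, labelled by a compatible 1-morphism.

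The string-net space $\mathrm{SN}_{\mathcal B}(\Sigma)$ is spanned by $\mathcal B$-coloured graphs with one strand ending at each marked point, modulo the relations that hold in discs. Using one point per port loses nothing, since strands can be fused. We call $\Sigma$ *open* if it has no circle ports and no closed components.

The category $\mathrm{Cyl}(\mathcal B)$ has an object $[x]$ for each 1-endomorphism $x$. Its morphisms are string nets on the annulus. Circle ports may also be labelled by objects of its Cauchy completion $\widehat{\mathrm{Cyl}}(\mathcal B)$, using direct sums and images of idempotents.

A *morphism* $Z:\mathrm{SN}_{\mathcal B}\to\mathrm{SN}_{\mathcal B'}$ consists of

- a map $F$ on objects and linear functors $F:\mathcal B(a,b)\to\mathcal B'(Fa,Fb)$;
- a linear functor $G:\mathrm{Cyl}(\mathcal B)\to\widehat{\mathrm{Cyl}}(\mathcal B')$;
- linear maps $Z:\mathrm{SN}_{\mathcal B}(\Sigma)\to\mathrm{SN}_{\mathcal B'}(\Sigma)$, where the target is relabelled by $F$ and $G$.

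The maps must commute with diffeomorphisms (hence with mapping class groups), with disjoint unions, and with sewing an outgoing port to a matching incoming port. On $I\times I$ and $S^1\times I$ they must equal $F$ and $G$. An *open morphism* is the same structure, without $G$, on open surfaces.

To *open* a circle port is to replace it by a free circle carrying one interval port. This does not change the string-net space. For $\gamma:[y]\to[x]$, applying $Z$ after opening the incoming or the outgoing circle gives
$$q(\gamma):[Fy]\to G[x],\qquad j(\gamma):G[y]\to[Fx].$$
We call $Z$ *boundary-generated* if for each $[x]$ there are finitely many $\alpha_i:[y_i]\to[x]$ and $\beta_i:[x]\to[z_i]$ such that $q(\alpha):\bigoplus[Fy_i]\to G[x]$ is a split epimorphism and $j(\beta):G[x]\to\bigoplus[Fz_i]$ is a split monomorphism. The maps of [FSY1] have this property with $\alpha=\beta=\mathrm{id}$.

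We call $F$ *stably separable* if for each object $a$ there are finitely many $c_i\in\mathcal B(a,a_i)$ and $\psi_i:1_{Fa_i}\to F(c_i^\vee c_i)$ such that
$$\sum_i F(y\,\mathrm{ev}\,\mathrm{ev}\,z)\circ\mu^{(3)}\circ\big(F(yc_i)\,\psi_i\,F(c_i^\vee z)\big)\circ\Delta_{yc_i,\,c_i^\vee z}\circ F(y\,\mathrm{coev}\,z)=\mathrm{id}_{F(yz)}\tag{P}$$
for all $y$ with target $a$ and all $z$ with source $a$. Separability is the case of a single term with $c=1_a$ and $\psi=\eta$. The case $c=1_a$ with more general $\psi$ is essentially the weakened separability used in [M].

### New results

**Theorem 1.** Open morphisms $\mathrm{SN}_{\mathcal B}\to\mathrm{SN}_{\mathcal B'}$ are in bijection with pivotal Frobenius functors $\mathcal B\to\mathcal B'$.

Write $\Phi^F$ for the open morphism of $F$. The main result is the following.

**Theorem 2.** $\Phi^F$ extends to a boundary-generated morphism $Z^F$ on all surfaces if and only if $F$ is stably separable. The extension is unique up to a unique isomorphism of $G$. For rigid separable $F$ it gives the maps of [FSY1, Thm. 4.10].

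**Theorem 3.** Let $F$ be a pivotal Frobenius functor.

1. If every $A_a$ is a separable algebra and every $\mu_{y,z}$ is an epimorphism, then $F$ is stably separable. We call such an $F$ *quasi-separable*.
2. Let $\mathcal B$ be an additive pivotal category in which every object is a retract of a finite sum of copies of one object $c$. Then $F$ is stably separable if and only if the algebra $F(c^\vee c)$ is separable.
3. Let $\mathcal B,\mathcal B'$ be pivotal fusion categories over an algebraically closed field of characteristic zero. Then $F$ is stably separable if and only if the $k$-algebra $\mathrm{Hom}(1,F1)$ is semisimple.

Call a linear functor *dense* if the identity of each target object is a finite sum of morphisms factoring through objects of its image. Let $\mathrm{Bim}(a,b)$ be the category of $A_a$–$A_b$-bimodules in $\mathcal B'(Fa,Fb)$. Let $\bar F:\mathcal B(a,b)\to\mathrm{Bim}(a,b)$ be the lift of $F$. Consider three conditions:

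- **(a)** every $\bar F$ is fully faithful;
- **(b)** every $\bar F$ is dense;
- **(c)** for every object $b'$ of $\mathcal B'$, the identity of $1_{b'}$ is a finite sum of 2-morphisms factoring through 1-morphisms of the form $mA_an$.

**Theorem 4.** Let $F$ be quasi-separable. Consider the surfaces whose free boundary, if any, has only colours $a$ with $\eta_a$ invertible.

1. Condition (a) holds if and only if $Z^F$ is bijective on all discs with one circle port.
2. If (a) and (b) hold, $Z^F$ is bijective on every such surface without closed components.
3. If (a), (b) and (c) hold, $Z^F$ is an *equivalence*: it is bijective on every such surface, and $G$ induces $\widehat{\mathrm{Cyl}}(\mathcal B)\simeq\widehat{\mathrm{Cyl}}(\mathcal B')$.
4. Suppose the spaces of 2-morphisms of $\mathcal B'$ are finite-dimensional. Then surjectivity of $Z^F$ on the annuli with circle labels $1_a,1_b$ implies (b). Moreover, $Z^F$ is an equivalence if and only if (a), (b) and (c) hold.

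The isomorphism theorem of [FSY2] is the case in which every $\bar F$ is an identity and one of the $A_a$ is the tensor unit. Section 7 shows that the hypotheses are strictly weaker than separability, and that "boundary-generated" and (c) cannot be omitted.

## 2. Two lemmas

A *word* is a composable sequence of letters $x^+$ or $x^-$, standing for $x$ and $x^\vee$. For a cyclically composable word $w$, let $H(w)$ be the space of 2-morphisms from the identity to its product. This is the space of labels of a vertex with legs $w$.

**Lemma 5** ([FSY1, Ex. 3.5 and Thm. 3.31]; see also [Wa]). The string-net space of a disc with boundary word $w$ is $H(w)$. If $\Sigma'$ arises by sewing two ports of $\Sigma$, then sewing induces an isomorphism
$$\int^x\mathrm{SN}_{\mathcal B}(\Sigma;x,x)\cong\mathrm{SN}_{\mathcal B}(\Sigma').$$
Here $x$ runs over $\mathrm{Cyl}(\mathcal B)$ for a circle, and over $\mathcal B(a,b)$ for an interval with end colours $a,b$.

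In [FSY1] both ends of an interval carry one fixed colour, but the argument does not use this. The inverse map cuts a graph that is transverse to the seam. Changes away from the seam do not affect the result, and changes in a collar of the seam are absorbed by the coend relation. These changes generate all relations, because isotopies can be fragmented and any disc can be isotoped off the seam.

For a 2-morphism $f$ from a word of length $m$ to a word of length $n$, its *conjugate* is $f^F=\Delta^{(n)}\circ F(f)\circ\mu^{(m)}$. Here $\mu^{(0)}=\eta$ and $\Delta^{(0)}=\varepsilon$, and $d$ is used on negative letters. Part (i) below is the part of [FSY1, Thm. 2.30] that does not need separability.

**Lemma 6.**

(i) For a pivotal Frobenius functor, conjugation commutes with bending legs and with composition along one strand. Hence it commutes with all planar tree-shaped composites.

(ii) Let $F$ be a map on objects together with linear local functors. Let $\kappa:H(w)\to H(Fw)$ be linear maps that commute with rotation and with composition of two vertices along one strand, and that equal $F$ on $H(x^-,y^+)=\mathrm{Hom}(x,y)$. Then $\kappa$ is conjugation for a unique pivotal Frobenius structure on $F$.

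*Proof.* (i) Take $f:X\to(Y,u)$ and $g:(u,X')\to Y'$, where $u$ is a letter. By (co)associativity and (co)unitality we may treat each of $X,Y,X',Y'$ as one letter, the empty word being an identity 1-morphism. The Frobenius relation and naturality give
$$(FY\,g^F)\circ(f^F\,FX')=(FY\,Fg)\circ\Delta_{Y,uX'}\circ\mu_{Yu,X'}\circ(Ff\,FX')=\big((Yg)\circ(fX')\big)^F .$$
The other Frobenius relation gives the mirror identity. Bending a leg is such a composite with $\mathrm{ev}$ or $\mathrm{coev}$, and these are preserved by pivotality. Any composite along one strand takes the above form after bending.

(ii) Define $\mu,\Delta,\eta,\varepsilon,d$ by applying $\kappa$ to identity 2-morphisms, viewed as vertices of the respective types
$$(x,y)\to(xy),\quad (xy)\to(x,y),\quad ()\to(1_a),\quad (1_a)\to(),\quad ((x^\vee)^+)\to(x^-).$$
Naturality, the (co)associativity, (co)unit and Frobenius axioms, and the invertibility of $d$ are equalities of tree-shaped composites. They hold in $\mathcal B$, and $\kappa$ preserves them.

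The composite defining $f^F$ is the image under $\kappa$ of a tree with value $f$, so $f^F=\kappa(f)$. The duality maps of $x$ are bent versions of $\mathrm{id}_x$, so $\kappa$ sends them to those of $Fx$. Thus $F$ is pivotal. The structure is unique because $\mu,\Delta,\eta,\varepsilon$ are themselves conjugates of identities. ∎

## 3. Proof of Theorem 1

Let $F$ be pivotal Frobenius and let $\Sigma$ be open. An *arc system* $\mathcal L$ is a finite set of disjoint, cooriented, properly embedded arcs with ends on the free boundary, which cuts $\Sigma$ into discs. Parallel arcs are allowed. By Lemma 5, $\mathrm{SN}_{\mathcal B}(\Sigma)$ is the coend, over the labels of the arcs, of the tensor product of the spaces $H(w)$ of these discs.

Define $\Phi_{\mathcal L}$ by conjugating in each disc and sewing. Conjugation is natural in each letter, so this map is well defined on the coend.

Adding an arc does not change $\Phi_{\mathcal L}$. Indeed, the new arc cuts one disc into two, and the nets sewn from the finer system span. On these nets the two maps agree by Lemma 6(i). In particular, we may replace any arc by a parallel copy with either coorientation.

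To compare two systems $\mathcal L,\mathcal L'$, we use the surgery argument of [H]. We may assume that they are transverse, with distinct endpoints. If they are disjoint, their union refines both. Otherwise, follow an arc of $\mathcal L'$ that meets $\mathcal L$ from one endpoint to its first intersection, which lies on some $\ell\in\mathcal L$.

Let $\ell_1,\ell_2$ run along the two sides of this initial segment and then along the two halves of $\ell$. They are disjoint from $\mathcal L$. Together with $\ell$ and three free boundary arcs they bound an embedded hexagon. Add $\ell_1,\ell_2$ and delete $\ell$. The deletion joins the hexagon to a different disc, so we again have an arc system. It defines the same map and has one intersection fewer with $\mathcal L'$. By induction, $\Phi^F:=\Phi_{\mathcal L}$ is independent of $\mathcal L$.

Compatibility with diffeomorphisms and disjoint unions follows. So does compatibility with sewing, since an arc system together with the seam is an arc system of the sewn surface.

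Conversely, an open morphism restricts on discs to a family $\kappa$ as in Lemma 6(ii). By Lemma 5 it is determined by this restriction. ∎

## 4. Proof of Theorem 2

Write $\Phi=\Phi^F$. We compare a surface with the surfaces obtained by removing discs, an idea used in [K].

Draw annuli as vertical cylinders, with the marked points in front and the incoming circle at the bottom. For $c\in\mathcal B(a,a')$, let $\pi_c:[c^\vee c]\to[1_a]$ be the net whose two incoming strands are joined around the back. Cutting the annulus along a vertical arc and applying Lemma 5 shows:
$$\text{every morphism }[y]\to[1_a]\text{ is a finite sum of composites }\pi_c\circ f\text{ with 2-morphisms }f:y\to c^\vee c.\tag{1}$$

### Step 1: condition (P) allows holes to be filled

Let $D$ be a disc in the interior of $\Sigma$. Let $\xi$ be a net on $\Sigma\setminus\mathrm{int}\,D$, where $\partial D$ carries one incoming interval port labelled $1_a$. Let $\bar\xi$ be the net on $\Sigma$ obtained by filling the hole. Consider the identity
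$$\Phi(\bar\xi)=\sum_i\Phi(\xi\circ\pi_{c_i})\circ\psi_i .\tag{H}$$
Here $\circ\,\pi_{c_i}$ inserts an annulus along $\partial D$, and $\circ\,\psi_i$ fills $D$ with the vertex $\psi_i$.

**Lemma 7.** A family $(c_i,\psi_i)$ satisfies (P) if and only if it satisfies (H) for all open $\Sigma$ and all $\xi$.

*Proof.* Let $\xi_{y,z}$ be the identity of $yz$, drawn on a square as two parallel strands with a hole between them. The top and the bottom each carry one port labelled $yz$. Then $\Phi(\bar\xi_{y,z})=\mathrm{id}_{F(yz)}$.

Cut $\xi_{y,z}\circ\pi_c$ along two arcs running from the hole to the left and right sides of the square. The two discs carry the vertices
$$y\,\mathrm{coev}\,z:(yz)\to(yc,\ c^\vee z),\qquad y\,\mathrm{ev}\,\mathrm{ev}\,z:(yc,\ c^\vee c,\ c^\vee z)\to(yz).$$
Conjugating them shows that (H) for $\xi_{y,z}$ is exactly (P).

For general $\xi$, choose an arc with ends on the free boundary that cuts off a disc containing $D$ and no ports. By Lemma 5, the nets on the resulting annulus are spanned by graphs with one vertex and one loop $y$ around the hole. Thus $\xi$ is a sum of nets obtained from some $\xi_{y,y^\vee}$ by sewing nets on open surfaces to its two outer ports. Both sides of (H) commute with this sewing. ∎

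In Steps 2 and 3, assume that $F$ is stably separable, and fix a family $(c_i,\psi_i)$ for each object.

### Step 2: closed components

Let $\Gamma$ be a coloured graph on a surface $\Sigma$ without circle ports. Choose a finite family $\mathcal D$ of disjoint interior discs that avoid $\Gamma$ and meet each closed component. Define $\Phi_{\mathcal D}(\Gamma)$ by removing these discs and applying the right side of (H) at each of them.

By Lemma 7, adding a disc does not change the result. Neither does moving the discs by an isotopy supported away from $\Gamma$, because $\Phi$ is natural and isotopies act trivially on string nets. Any two families can be made disjoint by such isotopies and then compared with their union. So the result is independent of $\mathcal D$.

Given a defining relation in a disc, choose $\mathcal D$ outside that disc. The relation then holds on the surface with holes, so $\Phi_{\mathcal D}$ respects it.

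We have extended $\Phi$ to all surfaces without circle ports. The extension commutes with diffeomorphisms, disjoint unions and interval sewing, and it satisfies (H). On a surface with circle ports, $\Phi$ will denote the map obtained by opening all of them.

### Step 3: circle ports

For $x\in\mathcal B(a,a)$, put
$$z_i=c_i^\vee xc_i,\qquad y_i=z_i\,c_i^\vee c_i,\qquad \tau_i=\mu\circ(Fz_i\,\psi_i):Fz_i\to Fy_i .$$
Define two annular nets in which $x$ runs straight up.

- In $\beta_i:[x]\to[z_i]$, the two outer outgoing strands are joined around the back.
- In $\alpha_i:[y_i]\to[x]$, the adjacent pair $c_ic_i^\vee$ is capped by $\mathrm{ev}$, and the first and last strands are joined around the back.

Let $\xi$ have an outgoing and an incoming circle port labelled $x$. Write $\mathrm{sew}$ for sewing these circles. We claim that
$$\Phi(\mathrm{sew}\,\xi)=\sum_i\mathrm{sew}\big(\tau_i\circ\Phi(\beta_i\circ\xi\circ\alpha_i)\big).\tag{2}$$

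To see this, open the two circles of $\beta_i\circ\xi\circ\alpha_i$. Connect the two interval ports through a disc carrying $\mathrm{id}:(z_i,\ c_i^\vee c_i)\to(y_i)$. The resulting surface is the circle-sewn surface with one hole, and the unused port $c_i^\vee c_i$ lies on that hole.

The strand $x$ passes straight through the connecting disc. The pieces labelled $c_i$ form one arc, which leaves the unused port, runs once around the hole and returns. So the net is $(\mathrm{sew}\,\xi)\circ\pi_{c_i}$. Now apply (H) and interval sewing. The connecting disc has conjugate $\mu$, and filling the hole with $\psi_i$ turns this into $\tau_i$. This proves (2).

Regard $\alpha$ as a row, $\beta$ as a column and $\tau$ as a diagonal matrix. Define
$$Z(\xi)=\tau\circ\Phi(\beta\circ\xi\circ\alpha),$$
using $\alpha$ at every incoming circle port and $\beta,\tau$ at every outgoing one. By (2), $Z$ commutes with circle sewing.

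Applying this to identity cylinders shows that $e_x=Z(\mathrm{id}_{[x]})$ is an idempotent on $\bigoplus_i[Fy_i]$, and that every $Z(\xi)$ is fixed by these idempotents. Set $G[x]=(\bigoplus_i[Fy_i],e_x)$ and $G(\gamma)=Z(\gamma)$. The remaining axioms are inherited from $\Phi$, so $Z$ is a morphism extending $\Phi$.

It is boundary-generated. Indeed, $q(\alpha)=e_x$ is a split epimorphism onto $G[x]$, and $j(\beta)=\Phi(\beta\circ\alpha)$ has the left inverse $e_x\circ\tau$.

For separable $F$, take $c=1_a$ and $\psi=\eta$. Add identity edges to $\Gamma$ until the surface with holes retracts onto it. Then $Z(\Gamma)$ is obtained by conjugating every vertex, and the added edges become a full Frobenius graph. This is the prescription of [FSY1].

### Step 4: necessity

Let $Z$ be any boundary-generated extension of $\Phi$. Let $u_a$ be its value on the empty disc with outgoing circle port $1_a$.

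Since $q(\alpha)$ is a split epimorphism onto $G[1_a]$, we can write $u_a=\sum q(\alpha_i)\circ\varphi_i$ with $\varphi_i:1\to Fy_i$. Interval sewing gives $q(\pi_c\circ f)=q(\pi_c)\circ F(f)$. By (1), we can therefore rewrite $u_a=\sum_i q(\pi_{c_i})\circ\psi_i$.

Take $\xi$ as in (H), and regard $\partial D$ as a circle port. Circle sewing gives
$$\Phi(\bar\xi)=Z(\xi)\circ u_a=\sum_iZ(\xi)\circ q(\pi_{c_i})\circ\psi_i=\sum_i\Phi(\xi\circ\pi_{c_i})\circ\psi_i .$$
By Lemma 7, $F$ is stably separable.

### Step 5: uniqueness

Let $Z,Z'$ be boundary-generated extensions. By taking unions, choose families $\alpha,\beta$ that work for both. On a surface without closed components, sewing gives
$$j(\beta)\circ Z(\xi)\circ q(\alpha)=\Phi(\beta\circ\xi\circ\alpha)=j'(\beta)\circ Z'(\xi)\circ q'(\alpha).\tag{3}$$

For $\xi=\mathrm{id}_{[x]}$, this gives two factorizations of one morphism as a split epimorphism followed by a split monomorphism. Hence there is a unique isomorphism $\theta_x:G[x]\to G'[x]$ with $\theta_x\circ q(\alpha)=q'(\alpha)$ and $j'(\beta)\circ\theta_x=j(\beta)$.

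Cancelling in (3) shows that $\theta$ intertwines $Z$ and $Z'$ on surfaces without closed components. In particular, $\theta$ is natural. A net on a closed surface is sewn from nets on a disc and its complement, so $Z=Z'$ there. Any isomorphism of extensions must carry $q(\alpha)$ to $q'(\alpha)$, and so equals $\theta$. ∎

## 5. Proof of Theorem 3

The first assertion below is Higman's criterion.

**Lemma 8.** Let $F$ be a Frobenius functor and $A=A_a$. Then $A$ is separable if and only if some $\psi:1\to A$ satisfies
$$\mu^{(3)}\circ(A\,\psi\,A)\circ\Delta\circ\eta=\eta.\tag{4}$$
In that case $E_{y,z}=\mu^{(3)}\circ(Fy\,\psi\,Fz)\circ\Delta_{y,z}$ satisfies $E_{y,z}\circ\mu_{y,z}=\mu_{y,z}$.

*Proof.* Given (4), the map $(A\,\mu)\circ(A\,\psi\,A)\circ\Delta$ is a bimodule section of $\mu$.

Conversely, let $s$ be a bimodule section, and put $\psi=(\varepsilon A)\circ s\circ\eta$. Right linearity of $s$ gives $\mu\circ(\psi A)=(\varepsilon A)\circ s$. Left linearity and the zigzag identity for $\varepsilon\circ\mu$ and $\Delta\circ\eta$ then give
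$$(A\,\mu)\circ(A\,\psi\,A)\circ\Delta\circ\eta=s\circ\eta .$$
Composing with $\mu$ yields (4).

Finally, the Frobenius relations give
$$\Delta_{y,z}\circ\mu_{y,z}=(\mu_{y,1}\,\mu_{1,z})\circ\big(Fy\,(\Delta\circ\eta)\,Fz\big).\tag{5}$$
Substituting this into $E_{y,z}\circ\mu_{y,z}$ and using associativity and (4) gives $\mu_{y,z}$. ∎

**Part 1.** Since $\mu_{y,z}$ is an epimorphism, $E_{y,z}=\mathrm{id}$. This is (P) with $c=1_a$.

**Part 2.** The functor $x\mapsto c^\vee xc$ is Frobenius, with structure maps given by evaluations and coevaluations. Hence so is $F_c(x)=F(c^\vee xc)$. For $\psi:1\to F(c^\vee c)$, the map $E_{y,z}$ of $F_c$ is the left side of (P) for the single term $(c,\psi)$ and the pair $(c^\vee y,\,zc)$.

The multiplication $F_c(y)F_c(z)\to F_c(yz)$ is always a split epimorphism. To see this, write $\mathrm{id}_{zc}=\sum_l\iota_l\circ p_l$ with $p_l:zc\to c$ and $\iota_l:c\to zc$. Let $\hat\iota_l:1\to c^\vee zc$ be the mate of $\iota_l$. Then $\sum_l F(c^\vee y\,p_l)\,\big(F(\hat\iota_l)\circ\eta\big)$ is a section.

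Suppose $F(c^\vee c)$ is separable. Lemma 8, applied to $F_c$, gives (P) for all pairs $(c^\vee y,zc)$. Now $y$ and $z$ are retracts of finite sums of copies of $c^\vee y$ and $zc$, and (P) is natural in both variables. So (P) holds for all pairs.

Conversely, suppose $(c_i,\psi_i)$ satisfies (P). Factor $\mathrm{id}_{c_i}=\sum_l\iota_{il}\circ p_{il}$ through $c$. Sliding $\iota_{il}$ around the annulus gives $\pi_{c_i}=\sum_l\pi_c\circ(\iota_{il}^\vee\,p_{il})$. By Lemma 7, (P) holds for the single term $(c,\psi)$ with $\psi=\sum_{i,l}F(\iota_{il}^\vee\,p_{il})\circ\psi_i$. For the pair $(c^\vee,c)$, this gives (4) for $F_c$.

**Part 3.** Let $c$ be the sum of the simple objects of $\mathcal B$, and put $R=\mathrm{Hom}(1,F1)$. By Part 2, it suffices to show that $F(c^\vee c)$ is separable exactly when $R$ is semisimple.

If $F(c^\vee c)$ is separable, its module category is semisimple. So $\mathrm{Hom}(1,F(c^\vee c))$, the endomorphism algebra of the regular module, is semisimple. The algebra $R$ is its corner at the summand $1\subset c$, and is therefore semisimple.

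For the converse we use three known results.

- An algebra in a finite tensor category is exact if it has no nonzero nilpotent ideal [CSZ, main theorem]. In a fusion category, exactness means that its module category is semisimple.
- If $M$ is an object of a finite semisimple module category over a fusion category, the modules over $\underline{\mathrm{End}}(M)$ form a category equivalent to the module subcategory generated by $M$ [O].
- In a fusion category of characteristic zero, an algebra with semisimple module category has a semisimple bimodule category [ENO, §2]. It is therefore separable.

The linear functors $\mathcal B\to\mathcal B'$ form a fusion category under Day convolution, equivalent to $\mathcal B^{\mathrm{op}}\boxtimes\mathcal B'$. The lax structure makes $F$ an algebra in it.

Let $J\subset F$ be an ideal with $J(x)\ne0$ for some $x$. The pairing $\varepsilon\circ F(\mathrm{ev})\circ\mu$ on $Fx\,F(x^\vee)$ is nondegenerate, so its restriction to $J(x)F(x^\vee)$ is nonzero. This restriction factors through $J(1)\to1$. Since $\mathcal B'$ is semisimple, $\mathrm{Hom}(1,J(1))$ is a nonzero ideal of $R$. It is nilpotent if $J$ is.

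Thus, if $R$ is semisimple, the category of right $F$-modules is semisimple. It is a left $\mathcal B'$-module category under the pointwise action. The free module on $\mathcal B(c,-)\otimes1$ is $M_c=F(c^\vee-)$, and the Yoneda lemma gives $\underline{\mathrm{Hom}}(M_c,M)=M(c)$. Hence $\underline{\mathrm{End}}(M_c)=F(c^\vee c)$, with product $F(c^\vee\,\mathrm{ev}\,c)\circ\mu$. By the last two results, this algebra is separable. ∎

## 6. Proof of Theorem 4

Construct $Z=Z^F$ with $c=1_a$ and with $\psi$ as in (4). The argument is in the spirit of orbifold completion [CR].

### Balanced vertices

By Lemma 6, each $A_a$ is a symmetric Frobenius algebra. So strands labelled $A_a$, which we call *$A$-lines*, need no orientation. An $A$-line can be attached to a bimodule strand by the action. Such an attachment commutes with bimodule maps and with attachments on the other side of the strand. By associativity, the end of one $A$-line can slide through a junction onto the $A$-line attached there.

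Consider a vertex with at least one leg, whose legs are labelled by bimodules with matching algebras. It is *balanced at a corner* if attaching an external $A$-line to either side of that corner gives the same result. Let $\mathrm{Bal}(w)\subset H(w)$ consist of the vertices balanced at every corner. Then
$$\mathrm{Bal}(M^-,N^+)=\mathrm{Hom}_{\mathrm{Bim}}(M,N),\qquad \mathrm{Bal}(M^+)\cong\mathrm{Hom}_{\mathrm{Bim}}(A_a,M),$$
where the second isomorphism is given by precomposition with $\eta$.

**Corner rule.** A vertex balanced at a corner is unchanged if we attach $\psi$ to one side of that corner and, further out, draw an $A$-line across it. Indeed, balancing moves the other end of the line to the strand carrying $\psi$. The resulting loop acts as the unit, by (4).

**Lemma 9.** Conjugation maps $H(w)$ into $\mathrm{Bal}(Fw)$. The following are equivalent: condition (a); these maps are bijective for all words of length one; they are bijective for all nonempty words.

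*Proof.* The first claim follows from Lemma 6(i).

The bimodule map $\Delta_{y,z}$ has the bimodule left inverse $\rho=\mu^{(3)}\circ(Fy\,\psi\,Fz)$. By (5), $\Delta_{y,z}\circ\rho$ is the operation of the corner rule. Hence $\Delta_{y,z}$ induces an isomorphism
$$\mathrm{Bal}(\dots,F(yz),\dots)\cong\mathrm{Bal}(\dots,Fy,Fz,\dots)$$
compatible with conjugation. So bijectivity in length one implies bijectivity in every length.

In length one the map is $\bar F$ on $\mathrm{Hom}(1_a,x)$. For $w=(x^-,y^+)$ it is $\bar F$ on $\mathrm{Hom}(x,y)$. ∎

### The target as a coend

Put $h_x=\Phi(\mathrm{id}_{[x]})$ and $t_x=\mu\circ(Fx\,\psi)$. Cutting the annulus along a vertical arc shows that $h_x$ is the strand $Fx$ with an $A$-line joining its two sides around the back. By Step 3 of Section 4, $e_x=t_xh_x$ and $h_xt_xh_x=h_x$.

Let $\Sigma$ be connected, with nonempty boundary and exactly one port on each boundary circle. Open all circle ports. Let $S$ be the $\mathcal B'$-string-net space with the port labels $Fx$. Let $h,t:S\to S$ apply $h_x$, respectively $t_x$, at all ports.

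Choose arcs cutting $\Sigma$ into one disc. The dual graph has one vertex, a loop for each arc and a leg for each port. Each face of this graph is a disc running along one boundary circle. Define
$$W=\int^{(M_\ell)}\mathrm{Bal}(w),$$
where the loop labels $M_\ell$ run over the appropriate categories $\mathrm{Bim}(a,b)$, and $w$ is the word at the vertex. Forgetting the bimodule structures gives a map $U:W\to S$.

**Lemma 10.** $U$ is an isomorphism from $W$ onto $hS$.

*Proof.* By Lemma 5, $S$ is the analogous coend of the spaces $H(w)$, with loop labels $m\in\mathcal B'(Fa,Fb)$. Define $T:S\to W$ as follows. In each face, draw an $A$-line parallel to the graph, from one side of the leg to the other. Regard each loop, together with its two neighbouring lines, as labelled by the free bimodule $A_amA_b$.

The new vertex is balanced by the sliding rules. The construction is dinatural in $m$, so $T$ is well defined. Isotoping the lines to the boundary shows that $UT=h$.

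We claim that $TtU=\mathrm{id}_W$. Let $v$ be a balanced vertex, and treat the faces one at a time. Walk around a face, starting on the side $s_0$ of the leg to which $t$ attaches $\psi$. We pass sides $s_1,\dots,s_r$ of loops and end on the other side $s_{r+1}$ of the leg.

For $0\le i\le r$, define $v_i$ by attaching $\psi$ and drawing an $A$-line as follows. It starts on $s_0$ beyond $\psi$, runs parallel to $s_1,\dots,s_i$, and ends at the beginning of $s_{i+1}$. Each accompanied side of a loop acquires a free tensor factor $A$. Every $v_i$ is balanced: at the corners covered by the line this follows by sliding, and at the other corners it follows from the balancing of $v$. The corner rule gives $v_0=v$.

In $v_{i+1}$, use the balancing of $v$ to move the end of the line from the beginning of $s_{i+2}$ to the end of $s_{i+1}$. Let $M$ be the label of that loop in $v_i$. The junction is now the action map $AM\to M$, or its mirror image. This is a bimodule map, also when $M$ already has a free factor on its other side. The coend relation moves it along the loop to the beginning of $s_{i+1}$, and the result is $v_i$.

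So $v$ and $v_r$ have the same class in $W$. After treating all faces we obtain $TtU[v]=[v]$.

Thus $U$ is injective. Since $U=htU$ and $h=UT$, its image is $hS$. ∎

### Conclusion

We first deal with free boundary. If $\eta_a$ is invertible, then so are $\varepsilon_a$, every $h_x$ with $x\in\mathcal B(a,a)$, and the map (5) at the object $a$. As $\Delta_{y,z}$ is a split monomorphism, it is then invertible. So sewing on a disc carrying $\mathrm{id}:(x_1\cdots x_n)\to(x_1,\dots,x_n)$, with $n\ge0$ and all colours of this kind, is bijective on source and target. We may therefore assume that each boundary circle has exactly one port.

Let $t_{\mathrm{out}}$ apply $t_x$ at the outgoing circle ports only. Then $Z=t_{\mathrm{out}}\Phi$. Since $h_xt_xh_x=h_x$, the map $t_{\mathrm{out}}$ identifies $hS$ with the target of $Z$. By Lemma 10, $Z$ is therefore identified with the map
$$\int^{(x_\ell)}H(w)\longrightarrow\int^{(M_\ell)}\mathrm{Bal}(w)\tag{6}$$
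given by conjugation and $M_\ell=\bar Fx_\ell$.

**Part 1.** For a disc there are no loops, so this is Lemma 9.

**Part 2.** A fully faithful dense functor induces an equivalence of Cauchy completions, so restriction along it preserves coends. By this and Lemma 9, (6) is bijective.

**Part 3.** Part 2, applied to annuli, shows that $G$ is fully faithful. We show that it is dense.

By (c), the identity of any $[y]$ in $\mathrm{Cyl}(\mathcal B')$ is a sum of morphisms factoring through objects $[ymAn]\cong[nymA]$, with $A=A_a$ for some $a$. So it suffices to treat objects $[uA]$.

The pictures for $h_x$ and $t_x$ define $h_M$ and $t_M$ for every $A$-bimodule $M$, naturally in bimodule maps. Take $M=AuA$. Moving the left factor $A$ around the back gives $[M]\cong[uAA]$. So multiplication and comultiplication give morphisms $p:[M]\to[uA]$ and $\iota:[uA]\to[M]$.

The Frobenius relation gives $\iota p=h_M$, and (4) gives $p\,t_M\,\iota=\mathrm{id}$. Hence
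$$\mathrm{id}_{[uA]}=(p\,t_M\,\iota)^2=p\,(t_Mh_M)\,t_M\,\iota .$$
By (b), $\mathrm{id}_M=\sum f_lg_l$ with bimodule maps factoring through objects $Fx_l$. Thus $t_Mh_M=\sum f_l\,e_{x_l}\,g_l$, and each term factors through $G[x_l]$. So $G$ is dense.

Cut a closed connected surface into a disc and its complement. The map $Z$ is bijective on both pieces by Part 2. The two coends of Lemma 5 agree because $G$ is fully faithful and dense. So $Z$ is bijective on the closed surface.

**Part 4.** For the annulus with labels $1_a,1_b$, the graph has one loop and two legs, labelled $A_a$ and $A_b$. Capping both legs with (co)units turns a balanced vertex into a bimodule map. Every bimodule map arises in this way, by attaching the two legs with the actions. So $W$ surjects onto $HH_0(\mathrm{Bim}(a,b))$, where $HH_0(\mathcal Q)=\int^X\mathcal Q(X,X)$. The image of (6) goes into the span of the classes of endomorphisms of objects $Fx$.

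Let $\mathcal Q$ be the quotient of $\mathrm{Bim}(a,b)$ by the ideal generated by the identities of the objects $Fx$. If (6) is surjective, then $HH_0(\mathcal Q)=0$.

Suppose that $\mathcal Q\neq0$. Its Cauchy completion is a nonzero Krull–Schmidt category with the same $HH_0$. Dividing by the radical gives a surjection from $HH_0(\mathcal Q)$ onto $K/[K,K]$ for some finite-dimensional division algebra $K$. This space is nonzero, as the reduced trace shows. Hence $\mathcal Q=0$, which is (b).

Finally, let $Z$ be an equivalence. Then (a) and (b) hold by what we have shown. Since $G$ is dense, the identity of $[1_{b'}]$ is a sum of morphisms factoring through objects $[Fx]$. Cap one end of the annulus with an empty disc. This writes the identity of $1_{b'}$ as a sum of disc nets, each with an edge labelled by some $Fx$. Letting the unit act on this edge, we may assume that each net has an edge labelled by some $A_a$. Cutting along a generic horizontal line through that edge factors the net through some $mA_an$. This is (c). The converse implication is Part 3. ∎

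## 7. Examples and limits

**Stable separability is strictly weaker than quasi-separability.** For a group $\Lambda$, let $F:\mathrm{Vec}_\Lambda\to\mathrm{Vec}$ take the component of degree $e$. The evident inclusions and projections make it a pivotal Frobenius functor. For $g\neq e$, the map $\mu_{g,g^{-1}}$ is $0\to k$. So $F$ is not quasi-separable if $\Lambda$ is nontrivial.

If $\Lambda$ is finite and $c=\bigoplus_g g$, then $F(c^\vee c)=k^\Lambda$ is separable. So $F$ induces maps on all surfaces, in every characteristic.

If $\Lambda$ is infinite, then for any finite family $c_i$ there is a $g$ with all $F(gc_i)=0$. So (P) fails for $(g,g^{-1})$, and only Theorem 1 applies.

**Quasi-separability is strictly weaker than separability.** In characteristic $p$, consider $V\mapsto V\otimes M_p(k)$ on $\mathrm{Vec}$. Every symmetric Frobenius form on $M_p(k)$ gives $\mu\circ\Delta=0$. The functor is nevertheless quasi-separable and satisfies (a), (b) and (c).

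**Condition (c) is needed.** Let the characteristic of $k$ divide the order of a finite group $\Lambda$. Let $A=k^\Lambda$ be the algebra of functions in $\mathrm{Rep}\,\Lambda$, with summation as counit. The forgetful functor from $A$-bimodules is separable and satisfies (a) and (b).

The source space of the sphere is spanned by the empty net, which $Z$ sends to $\varepsilon\circ\eta=|\Lambda|=0$. The target space is nonzero, as the fibre functor shows. So $Z$ is bijective on every connected surface with circle ports and no free boundary, but not on the sphere.

**Boundary generation is needed.** Let $\mathrm{char}\,k\neq2$. Take $A=k[x]/(x^2)$, with counit the coefficient of $x$. Take $C=k[x]/(x^3)$, with counit half the coefficient of $x^2$. The quotient map $\iota:C\to A$ and its adjoint satisfy $\iota\iota^*(u)=2xu$, which is the Cardy condition.

By [LP], these data define an open-closed topological field theory, and hence an extension of $\Phi^F$ for $F=-\otimes A$ on $\mathrm{Vec}$. But $F$ is not stably separable, by Theorem 3(2). Extensions that are not boundary-generated are not classified here.
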